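\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\mathbf 1}

\begin{document}
\begin{center}
\textbf{\large Type transition on directed planar lattices:\\ one random family of lines forces transience}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract:} Direct the horizontal lines of $\Z^2$ by independent fair coins. We prove that, almost surely, the simple random walk is transient for \emph{every} choice of directions of the vertical lines, including choices made with full knowledge of the coins. The same holds when the horizontal directions are periodic except for random defects of density $|y|^{-\beta}$, $\beta<1$, and it fails for $\beta\ge1$. We obtain the type transition, critical exponent included, on every lattice made of finitely many families of parallel lines, such as the Manhattan, triangular and kagome lattices and the pentagrids dual to Penrose tilings. The proof rests on a deterministic transience criterion for planar Eulerian graphs that involves only the directions read along straight cuts.
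\end{quote}

\section{Introduction}
\subsection{Motivations}

Making the lines of a planar lattice one-way destroys reversibility and may change the type of the simple random walk. Campanino and Petritis \cite{CP03} directed the horizontal lines of $\Z^2$ and left the vertical ones undirected. They found recurrence for alternating directions and transience for independent fair ones. In \cite{CP14} they perturbed a periodic pattern by random defects of density $|y|^{-\beta}$ and proved transience for $\beta<1$ and recurrence for $\beta>1$. Dependent directions were studied in \cite{GL07,Pene}, the honeycomb lattice in \cite{BC}, and Br\'emont \cite{Bre} gave a recurrence criterion for horizontally stratified media.

In these works the vertical motion can be described without knowing the horizontal directions. This is no longer possible when the vertical lines are directed too. For independent fair horizontal directions, transience was proved by Bosi \cite{Bosi} when the vertical directions alternate. When they too are independent and fair, one gets Redner's randomly oriented Manhattan lattice \cite{Red,LTV}, whose transience was established only recently by Bou-Rabee and Peres \cite{BP}. Their variational proof averages over both families of lines and uses translation invariance.

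Does transience in these models depend on the vertical directions at all? No general monotonicity answers this. Indeed, the lattice with two oppositely directed half-planes is transient \cite{CP03}, yet directing its vertical lines so that the walk revolves around the origin makes it recurrent (see \cite{BHP,BP} and Section~\ref{sec:rec}). We show that random horizontal directions can never be neutralised in this way. The argument uses no stationarity and no product structure. It therefore also locates the transition of \cite{CP14} on fully directed lattices, periodic or not.

\subsection{Notation and definitions}

We write $|z|$ for the supremum norm. A directed edge $e$ goes from $e^-$ to $e^+$. An undirected edge counts as two opposite edges drawn side by side. Connectedness always ignores directions.

\begin{defi}
A \textbf{planar Eulerian lattice} is a connected directed graph, drawn in the plane with straight edges and no crossings, such that
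\begin{itemize}
\item every vertex $z$ has the same number $\deg z$ of incoming and outgoing edges;
\item the faces have bounded diameter, and each unit disc meets a bounded number of edges.
\end{itemize}
The \textbf{simple random walk} leaves each vertex along a uniformly chosen outgoing edge. We write $G(o,z)$ for its expected number of visits to $z$ when started at $o$. It is transient if $G(o,o)<\infty$ for all $o$, and recurrent if $G(o,o)=\infty$ for all $o$.
\end{defi}

A \textbf{multigrid} is a union of at least two, and finitely many, families of equally spaced parallel lines, with different slopes for different families. Its vertices are the intersection points. Examples are the square, triangular and kagome lattices, and de Bruijn's pentagrids \cite{dB}. If each line is given a direction or left undirected, we get a planar Eulerian lattice. The lines of each family are numbered consecutively by $i\in\Z$, and their two possible directions are denoted by $\pm1$.

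\begin{defi}
Family $j$ is \textbf{random, with defect probabilities $p_j$}, if its $i$th line has direction
\[(1-\lambda^j_i)f_j(i)+\lambda^j_i\rho^j_i .\]
Here $f_j:\Z\to\{-1,1\}$ is periodic with zero sum over a period, the $\rho^j_i$ are fair signs, and $\lambda^j_i$ is Bernoulli with mean $p_j(|i|)$. All these variables are independent, and $p_j$ is eventually non-increasing. A family is \textbf{free} if each of its lines may be directed either way or left undirected, as an arbitrary function of all the other directions.
\end{defi}

The random families are those of \cite{CP14}. The choice $p_j\equiv1$ gives independent fair directions.

\subsection{Results}

\begin{theo}\label{thm:main}
Consider a multigrid in which at most one family is free and every other family is random or undirected. Put $p=\max_jp_j$ and $V(n)=1+\sum_{i\le n}p(i)$. There is an absolute constant $\gamma$ for which the following holds.
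\begin{enumerate}
\item Suppose that, for large $n$, $np(n)$ is non-decreasing and at least $(\log n)^\gamma$. Then almost surely the walk is transient \emph{for every choice of the free family}. If moreover $p(n)\ge n^{-\beta}$ for some $\beta<1$ and all large $n$, then almost surely
\[G(o,z)\le C(1+|z|)^{-c}\quad\text{for all }z,\]
where $c>0$ depends only on $\beta$, and $C$ is random and depends on $o$ but not on the free family.
\item If no family is free and $\sum_n1/(nV(n))=\infty$, then almost surely the walk is recurrent.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
Let $p_j(n)=c_jn^{-\beta_j}$ for large $n$, with $c_j>0$ and $\beta_j\ge0$.
\begin{enumerate}
\item On a multigrid with no free family, the walk is almost surely transient if $\min_j\beta_j<1$, and almost surely recurrent otherwise.
\item On $\Z^2$ with a random horizontal family of exponent $\beta$, almost surely, the vertical lines can be directed so as to make the walk recurrent if and only if $\beta\ge1$.
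\end{enumerate}
\end{coro}

For the last assertion with $\beta\ge1$, take alternating vertical directions. Undirected vertical lines give the theorem of \cite{CP14}, together with its critical case. The choice $p\equiv1$ on $\Z^2$ contains the almost sure transience results of \cite{Bosi} and \cite{BP}, as well as the one for fair directions in \cite{CP03}. Only one family can be left free:

\begin{prop}\label{pro:two}
On the triangular lattice, let one family be random. The other two can be directed deterministically so that the walk is almost surely recurrent.
\end{prop}

Transience will follow from a criterion with no randomness in it. Let $\eps_1,\dots,\eps_n$ be a word in the letters $\pm1$. A \textbf{profile} is a function $w:\{0,\dots,n+1\}\to[0,\infty)$ with $w(0)=w(n+1)=0$. Its energy is $\cE(w)=\sum_i(w(i+1)-w(i))^2$. For $t\ge0$, a \textbf{hill at level $t$} is a maximal interval on which $w>t$.

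\begin{defi}
A profile is \textbf{balanced} if
\[\Big|\sum_{i\in J}\eps_i\,(w(i)-t)\Big|\le2\qquad\text{for every $t\ge0$ and every hill $J$ at level $t$.}\]
The word is \textbf{$K$-rigid} if no balanced profile has both $\max w\ge1/K$ and $n\,\cE(w)\le K$.
\end{defi}

In a planar Eulerian lattice, fix $\xi$ so that no vertex has a coordinate in $\xi+\Z$. The vertical lines with abscissa in $\xi+\Z$ are called \textbf{cuts}. The \textbf{$r$-word} of a cut lists, from bottom to top, the edges crossing it at heights in $[-3r,3r]$, with the letter $+1$ for a rightward edge and $-1$ for a leftward one. Its length is of order $r$. From now on $r$ runs over powers of $2$.

\begin{theo}\label{thm:det}
Let $1\le K_r\le r$ and $\sum_r(\log r)/\sqrt{K_r}<\infty$. Suppose that, for all large $r$, at most $r/K_r$ of the cuts meeting $[-2r,2r]^2$ have an $r$-word that is not $K_r$-rigid. Then the walk is transient. Moreover, for large $r$ and $|z|\ge r$,
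\[G(o,z)\le C\sum_{r'\ge r}\frac{\log r'}{\sqrt{K_{r'}}}.\]
\end{theo}

A cut parallel to the free family does not meet it, which is why that family plays no role. The idea behind rigidity is the following. Along a cut, a slowly decaying Green function would give a balanced profile of small energy. The partial sums of the word on the rising side of this profile would then nearly reproduce those on its falling side, after a change of time with little distortion. Two disjoint pieces of a Brownian path cannot be matched in this way.

\section{Technical preliminaries}

Constants $c,C$ may change from line to line. In this section and in Section~\ref{sec:det} they depend only on the geometric bounds in the definition of the lattice.

Fix a vertex $o$ and a finite set of vertices $\Lambda\ni o$ with connected complement. Such sets exhaust the lattice. Every finite set of vertices has as many incoming as outgoing edges, so every nonempty finite set has edges of both kinds. In particular the walk leaves $\Lambda$. Let $u(z)$ be the expected number of visits to $z$ before it does so, divided by $\deg z$. Put
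\[\Delta f(z)=\deg(z)f(z)-\sum_{e:\,e^+=z}f(e^-),\qquad \cE(f)=\sum_e\big(f(e^+)-f(e^-)\big)^2 .\]
Then $\Delta u=\id_{\{o\}}$ on $\Lambda$, and $u=0$ off $\Lambda$. Since the lattice is Eulerian, $\Delta$ annihilates constants, and $\cE(f)=2\sum_zf(z)\Delta f(z)$ for finitely supported $f$.

\begin{lemm}\label{lem:basic}
Let $t\ge0$, $S=\{u>t\}$ and $v=(u-t)_+$.
\begin{enumerate}
\item The set $S$, if nonempty, is connected and contains $o$. Its complement is connected.
\item $\Delta v\le\id_{\{o\}}$ everywhere, and $\cE(v)\le2v(o)$.
\item If $r\ge2+2|o|$ and $S\subset[-2r,2r]^2$, then $v(o)+\cE(v)\le C\log r$.
\end{enumerate}
\end{lemm}

\begin{proof}
1. Suppose a component of $S$ does not contain $o$. Since $\Delta u=0$ on it, the finite set of its points where $u$ is largest has no incoming edge, which is impossible. Applying the same argument to minima, with $\Delta u\ge0$, shows that no component of $S^c$ lies inside $\Lambda$. As $\Lambda^c$ is connected, so is $S^c$.

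2. We have $v\ge u-t$, with equality on $S$. Hence $\Delta v\le\Delta u$ on $S$. Off $S$ we have $\Delta v\le0$. Multiply by $v$ and sum.

3. The underlying graph has bounded degree and is roughly isometric to $\Z^2$. Its effective resistance from $o$ to the complement of $[-2r,2r]^2$ is therefore at most $C\log r$. Thus $v(o)^2\le C(\log r)\,\cE(v)$, and we conclude by part 2.
\end{proof}

Let $(e_i)$ be the edges crossing a cut, in order, and $(\eps_i)$ their letters. The \textbf{slice} of a function $v$ along the cut is $w(i)=v(e_i^-)$. Slices along the horizontal lines with ordinate in $\xi+\Z$ are defined in the same way. Consecutive edges $e_i,e_{i+1}$ border a common face. Each face has boundedly many sides and is crossed boundedly often by these lines. Hence
\begin{equation}\label{eq:slices}
\sum_{\text{all slices }w}\cE(w)\le C\,\cE(v).
\end{equation}

The next lemma is where planarity matters. It is a discrete form of the classical fact that the conjugate of a Green function changes by at most the total flux along a level line.

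\begin{lemm}\label{lem:chord}
Let $t\ge0$, and let $J$ be a maximal interval of indices along a cut on which $u(e_i^-)>t$. Then
\[\Big|\sum_{i\in J}\eps_i\big(u(e_i^-)-t\big)\Big|\le2 .\]
\end{lemm}

\begin{proof}
Take $S$ and $v$ as in Lemma~\ref{lem:basic}, and give each edge $e$ the flow $v(e^-)$. This flow is non-negative and finitely supported, with divergence $\Delta v\le\id_{\{o\}}$. It is therefore a weighted sum of directed cycles and of directed paths from $o$, the paths having total weight at most $1$. All vertices of these cycles and paths lie in $S$, except perhaps the last vertex of a path.

Let $e$ and $e'$ be the edges crossing the cut just before and just after $J$, at the points $P$ and $P'$. The sum to be bounded is the net flow across the open segment $PP'$. By maximality of $J$, the tails of $e$ and $e'$ are outside $S$. Since $S^c$ is connected, $P$ and $P'$ are joined by a simple arc made of pieces of $e$ and $e'$ and of edges with both ends outside $S$. This arc does not meet the open segment, because every edge crossing the segment has its tail in $S$. Together they form a Jordan curve.

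An edge with both ends in $S$ can meet this curve only by crossing $PP'$. So the net number of crossings of $PP'$ is zero for a cycle in $S$, and is $0$ or $\pm1$ for a path in $S$. The last edge of a path adds at most one crossing.
\end{proof}

\section{Proof of transience}

\subsection{The deterministic criterion}\label{sec:det}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Put $U(r)=\max\{u(z):|z|\ge r\}$, $K=K_r$ and $\delta=C_1(\log r)/\sqrt K$, where $C_1$ is a large constant. For large $r$ we have $2/K\le\delta\le1$. We claim that, for large $r$ and every $\Lambda$,
\begin{equation}\label{eq:step}
U(r)\le U(2r)+\delta .
\end{equation}

Suppose not, and let $v=(u-U(2r))_+$. By Lemma~\ref{lem:basic}, $\cE(v)\le C\log r$, and $\{v>\delta\}$ is a connected set containing $o$ and a vertex of norm at least $r$. Let $W$ be the number of cuts crossed by an edge with both ends in $\{v>\delta/2\}$. This last set is connected, so it lies in a vertical strip of width $W+1$. We have
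\begin{equation}\label{eq:W}
W+1\ge c\,r\delta^2/\log r .
\end{equation}
This is clear if $\{v>\delta\}$ has width at least $r/2$. Otherwise it has height at least $r/2$, and at least $r/2-1$ horizontal slices of $v$ take a value above $\delta$. Each of them falls to at most $\delta/2$ within $C(W+1)$ steps. By the Cauchy--Schwarz inequality each has energy at least $c\delta^2/(W+1)$, and \eqref{eq:W} follows from \eqref{eq:slices}.

Since $K\le r$, \eqref{eq:W} gives $W\ge cC_1^2\,r(\log r)/K$. By \eqref{eq:slices}, on at least half of these $W$ cuts the slice $w$ of $v$ satisfies
\[\cE(w)\le \frac{C\log r}{W}\le \frac{CK}{C_1^2\,r}.\]
Each such slice vanishes near both ends of the $r$-word and has maximum above $\delta/2\ge1/K$. It is balanced, by Lemma~\ref{lem:chord}. If $C_1$ is large, then $n\,\cE(w)\le K$, where $n\le Cr$ is the length of the word, and $W/2>r/K$. So more than $r/K$ cuts are not $K$-rigid, a contradiction.

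Now $U$ vanishes for large arguments, so we may sum \eqref{eq:step} over all scales $r'\ge r$. This bounds $U(r)$ uniformly in $\Lambda$. Also $u(o)\le U(2r)+C\log r$ by Lemma~\ref{lem:basic}. Let $\Lambda$ exhaust the lattice.
\end{proof}

\subsection{Two Brownian arcs cannot be matched}

The proof below combines a standard entropy pigeonhole over scales with a union bound. It is in the spirit of Chayes's theorem that fractal percolation has no directed crossings \cite{Cha}.

\begin{lemm}\label{lem:BM}
Let $B$ be a standard Brownian motion. There are an integer $M\ge2$ and a constant $c_0\in(0,1/2)$ such that the following holds for $N=M^q$ and all large $q$. With probability at least $1-1/N$, there are no points
\[0\le a_0<\dots<a_N\le b_N<\dots<b_0\le1\]
for which the intervals $I_h=[a_{h-1},a_h]$ and $I'_h=[b_h,b_{h-1}]$ satisfy both
\begin{gather}
\sum_{h=1}^N\Big(\frac1{|I_h|}+\frac1{|I'_h|}\Big)\le N^{2+c_0},\label{eq:energy}\\
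\operatorname{dist}\big(B(I_h),B(I'_h)\big)\le N^{-2}\quad\text{for all }h.\label{eq:match}
\end{gather}
\end{lemm}

\begin{proof}
Let $M=2P$ be a large even integer, to be fixed at the end.

\emph{Step 1: one pair of intervals.} Let $L$ and $L'$ be deterministic intervals with disjoint interiors. Divide each into $P$ equal pieces, numbered from the left in $L$ and from the right in $L'$. Let $\ell$ be the larger of the two piece lengths. Call $(L,L')$ \emph{alike} if, for each $2\le i\le P-1$, the images under $B$ of the union of pieces $i-1,i,i+1$ in $L$ and of the same union in $L'$ are within distance $\sqrt\ell$.

Consider seven consecutive pieces in the longer interval, and the corresponding seven in the other. If the pair is alike, the absolute increment of $B$ over the fourth of the long pieces is at most $2\sqrt\ell$ plus three oscillations of $B$: over the first three long pieces, over the last three, and over the seven pieces of the other interval. The increment has variance $\ell$ and is independent of these oscillations. By scaling, the inequality has probability at most $e^{-c_1}$, for an absolute constant $c_1>0$. It involves only increments within the fourteen pieces. Hence $s$ given pairs, whose $2s$ intervals have disjoint interiors, are all alike with probability at most
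\begin{equation}\label{eq:alike}
\exp\big(-c_1\lfloor P/7\rfloor s\big).
\end{equation}

\emph{Step 2: a matching produces many alike pairs.} Suppose that \eqref{eq:energy} and \eqref{eq:match} hold. Arrange $\{1,\dots,N\}$ as the leaves of the $M$-ary tree of consecutive blocks. For a block $Q$ that is not a leaf, put $I(Q)=\bigcup_{h\in Q}I_h$ and
\[D(Q)=\frac1M\sum_{Q_1\text{ child of }Q}\log\frac{|I(Q)|}{M\,|I(Q_1)|}.\]
Define $I'(Q)$ and $D'(Q)$ in the same way. By Jensen's inequality $D(Q)\ge0$, with equality only if the children have equal lengths. By compactness there is $\tau=\tau(M)\in(0,1)$ with the following property: if $D(Q)\le\tau$, the points dividing $I(Q)$ among the children are within $|I(Q)|/(100M)$ of the equally spaced ones. Call $Q$ \emph{even} if $D(Q)+D'(Q)\le\tau$.

Average over the leaves $h$, summing over the $q$ proper ancestors $Q$ of each. Telescoping and Jensen's inequality give
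\[\frac1N\sum_h\sum_{Q\ni h}D(Q)\le\frac1N\sum_h\log\frac1{N|I_h|}\le\log\Big(N^{-2}\sum_h\frac1{|I_h|}\Big)\le c_0\,q\log M,\]
and likewise for $D'$. Take $c_0=\tau/(4\log M)$. Then some leaf $h$ has at least $s=\lceil q/2\rceil$ even ancestors. Fix such a leaf and $s$ such ancestors.

For each of these ancestors $Q$, take the first $P$ or the last $P$ children, whichever group does not contain $h$. They cover subintervals $L\subset I(Q)$ and $L'\subset I'(Q)$. All $2s$ intervals so obtained have disjoint interiors. Let $2^{-k}$ be the largest power of $2$ not exceeding $|I(Q)|/(100M)$, and round the endpoints of $L$ inwards to multiples of $2^{-k}$. Treat $L'$ in the same way.

Since $Q$ is even, for $2\le i\le P-1$ the $i$th child in the group lies within pieces $i-1,i,i+1$ of the rounded interval, on both sides. By \eqref{eq:energy} the pieces have length at least $N^{-5/2}$, so $\sqrt\ell\ge N^{-2}$. Hence \eqref{eq:match} makes all $s$ rounded pairs alike.

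\emph{Step 3: counting.} Consider the intervals $L$. Their exponents $k$ increase strictly down the tree, and $1\le2^k\le N^3$ for large $q$. So there are at most $2N^3$ possible sets of exponents. There are at most $2N^3$ possibilities for $a_h$, rounded to the finest of these meshes. Each endpoint of an interval $L$ lies within $200M2^{-k}$ of $a_h$, so it then has at most $500M$ possible values. The same count applies to the intervals $L'$. For $M\ge500$ and large $q$, the number of possible families of rounded pairs is therefore at most
\[(4N^6)^2(500M)^{4s}\le M^{20q}.\]
Choose $M$ so large that \eqref{eq:alike} is at most $M^{-21q}$, and take a union bound.
\end{proof}

\subsection{Random words are rigid}

Set $\kappa=c_0/1000$ and $\gamma=10/\kappa$, and assume the hypotheses of Theorem~\ref{thm:main}(1). Rotate the multigrid so that the free family, if there is one, is vertical and no other family is. The words then do not depend on the free family. Write
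\[\nu=r\,p(r),\qquad K=\nu^\kappa,\]
so that $K\le r$ and $\log r\le K^{1/10}$ for large $r$. Constants may now depend on the multigrid and on the $f_j$ and $p_j$.

\begin{prop}\label{pro:rigid}
For large $r$, the $r$-word of any given cut meeting $[-2r,2r]^2$ is $K$-rigid with probability at least $1-C\nu^{-1/100}$.
\end{prop}

\begin{proof}
\emph{Step 1: coupling with Brownian motion.} Let the word be $\eps_1,\dots,\eps_n$, and put $A_i=\eps_1+\dots+\eps_i$. No line crosses the cut twice, so the letters are independent.

An undirected line contributes two adjacent letters of opposite signs. Line $i$ of random family $j$ contributes, up to a sign that depends only on $j$, a letter with mean $(1-p_j(|i|))f_j(i)$. Summation by parts gives $|\E A_i|\le C$. The variance of this letter lies between $p_j(|i|)$ and $2p_j(|i|)$, and only lines with $|i|\le Cr$ occur. The eventual monotonicity of the $p_j$ and of $x\mapsto xp(x)$ has two consequences. The total variance is at most $C\nu\log r$. Any $m\ge C$ consecutive letters have total variance at least $c\nu m/n$.

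By Skorokhod's embedding \cite{Dur}, on a suitable space there are a Brownian motion $B$ and independent times $\tau_i\ge0$ such that, with $T_i=\tau_1+\dots+\tau_i$,
\[B(T_i)=A_i-\E A_i,\qquad \E\tau_i=\operatorname{Var}\eps_i,\qquad \E\tau_i^2\le C\,\E\tau_i .\]
We shall use only the weaker relation
\begin{equation}\label{eq:coupling}
|A_i-B(T_i)|\le C\nu^{2/5}\quad(0\le i\le n).
\end{equation}

Let $N$ be the largest power of $M$ not exceeding $\nu^{1/100}$. The following four properties hold with probability at least $1-C\nu^{-1/100}$.
\begin{itemize}
\item[(a)] $T_n\le\nu K$.
\item[(b)] $T_j-T_i\ge c\nu(j-i)/n$ whenever $j-i\ge n\nu^{-1/4}$.
\item[(c)] $|B(s)-B(s')|\le\nu^{2/5}$ whenever $s,s'\in[0,\nu K]$ and $|s-s'|\le\nu^{3/4}$.
\item[(d)] The conclusion of Lemma~\ref{lem:BM} holds for $s\mapsto B(\nu Ks)/\sqrt{\nu K}$.
\end{itemize}
Property (a) is Chebyshev's inequality. For (b), split the word into $O(\nu^{1/4})$ blocks of length about $n\nu^{-1/4}/4$. On each block the sum of the $\tau_i$ has mean at least $c\nu^{3/4}$, so it is below half its mean with probability at most $C\nu^{-3/4}$. Property (c) follows from the reflection principle and the Gaussian tail bound.

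Assume (a)--(d), and suppose that some balanced profile $w$ has $\max w\ge1/K$ and $n\,\cE(w)\le K$. We derive a contradiction.

\emph{Step 2: removing the side hills.} Fix a point at which $w$ is maximal. For $0\le t<1/K$ let
\[J(t)=\{i_-(t)+1,\dots,i_+(t)\}\]
be the hill at level $t$ that contains this point, and put $F(t)=\sum_{i\in J(t)}\eps_i(w(i)-t)$. Then $|F|\le2$. Where $J(t)$ is locally constant, $F'(t)=-(A_{i_+(t)}-A_{i_-(t)})$.

At each of finitely many levels $t$, the interval $J(t)$ shrinks. It loses some points where $w=t$, and possibly some other hills $J$ at level $t$, which we call side hills. There $F(t-)-F(t)$ is the sum, over these side hills, of $F_J=\sum_{i\in J}\eps_i(w(i)-t)$. The side hills from all levels are pairwise disjoint. Therefore, for $0\le t<t'<1/K$,
\begin{equation}\label{eq:hills}
\Big|\int_t^{t'}\big(A_{i_+(s)}-A_{i_-(s)}\big)\,ds\Big|\le4+\sum_{\text{side hills }J}|F_J| .
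\end{equation}

Call a side hill $\{i+1,\dots,j\}$ long if $T_j-T_i>\nu^{3/4}$, and short otherwise. By (a) there are at most $K\nu^{1/4}$ long ones, and each has $|F_J|\le2$ because $w$ is balanced. For a short side hill $J$ at level $t$, write
\[F_J=\int_t^\infty\ \sum_{\substack{J'\subset J\\ J'\text{ a hill at level }s}}\ \sum_{i\in J'}\eps_i\ ds .\]
By \eqref{eq:coupling} and (c), each innermost sum is at most $C\nu^{2/5}$ in absolute value. The integral over $s$ of the total number of hills at level $s$ is half the total variation of $w$. By the Cauchy--Schwarz inequality it is at most $\sqrt K$. So the right side of \eqref{eq:hills} is at most
\begin{equation}\label{eq:error}
4+2K\nu^{1/4}+C\nu^{2/5}\sqrt K\le\nu^{0.41}.
\end{equation}

\emph{Step 3: the matching.} For $0\le h\le N$ put
\[t_h=\frac h{2NK},\qquad l_h=i_-(t_h),\qquad a_h=\frac{T_{l_h}}{\nu K},\qquad b_h=\frac{T_{i_+(t_h)}}{\nu K}.\]
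We have $w(l_{h-1})\le t_{h-1}$ and $w(l_h+1)>t_h$. So the energy of $w$ between $l_{h-1}$ and $l_h+1$ is at least
\[\frac1{4N^2K^2\,(l_h+1-l_{h-1})}.\]
Since $\cE(w)\le K/n$, each difference $l_h-l_{h-1}$ is at least $n/(4N^2K^3)-1\ge n\nu^{-1/4}$. In particular, no step of $w$ is counted for more than two values of $h$. Summing over $h$ gives $\sum_h(l_h-l_{h-1})^{-1}\le CN^2K^3/n$, and (b) gives
\[\sum_h\frac1{a_h-a_{h-1}}\le CN^2K^4\le\tfrac12N^{2+c_0}.\]
The same bound holds for the $b_h$, so \eqref{eq:energy} is satisfied.

For $s\in[t_{h-1},t_h]$, the values $A_{i_-(s)}$ and $A_{i_+(s)}$ lie within $C\nu^{2/5}$ of the intervals $B(\nu KI_h)$ and $B(\nu KI'_h)$ respectively. So do their averages over $s$. By \eqref{eq:hills} and \eqref{eq:error}, these averages differ by at most $2NK\nu^{0.41}$. The two intervals are therefore within distance $\nu^{0.43}$. After division by $\sqrt{\nu K}$ this is at most $N^{-2}$, which is \eqref{eq:match}. We have contradicted (d).
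\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
At most $5r$ cuts meet $[-2r,2r]^2$. By Proposition~\ref{pro:rigid} and Markov's inequality, the probability that more than $r/K$ of them fail to be $K$-rigid is at most $CK\nu^{-1/100}\le C\nu^{-1/200}$. This is summable over dyadic $r$, since $\nu\ge(\log r)^\gamma$. Also $(\log r)/\sqrt K\le(\log r)^{-4}$ is summable. By the Borel--Cantelli lemma, the hypothesis of Theorem~\ref{thm:det} holds almost surely.

Neither this event nor the geometric bounds depend on the free family, so the conclusion holds for all its choices at once. If $p(n)\ge n^{-\beta}$, then $K\ge r^{\kappa(1-\beta)}$, which gives the power bound for large $|z|$. For the remaining $z$, use $G(o,z)\le G(z,z)$ and the uniform bound on $G(z,z)$ obtained in the proof of Theorem~\ref{thm:det}.
\end{proof}

\begin{rema}\label{rem:dep}
On $\Z^2$ all cuts read the same word, and after Step 1 only \eqref{eq:coupling} and (a)--(d) were used. Suppose the partial sums of the horizontal directions can be coupled with a two-sided Brownian motion so as to equal $B(\sigma^2y)+O(|y|^{2/5})$ almost surely, with $\sigma>0$. Taking $\nu=r$ and $T_i=\sigma^2i$ in the proof, we again get transience for all vertical directions. So the horizontal directions need not be independent. For instance, one may start from fair coins and then also reverse, at will, $O(n^{2/5})$ of the horizontal lines with $|y|\le n$.
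\end{rema}

\section{Proof of recurrence}\label{sec:rec}

This part is a direct form of the Dirichlet principle for non-reversible chains, which Gaudilli\`ere and Landim \cite{GaL} used to prove recurrence in the plane.

In a planar Eulerian lattice there is a \textbf{stream function} $H$ on the faces, which is larger by $1$ on the left of each edge than on its right. We make it vanish on one fixed face. For a face $F$ and a function $\phi$ on vertices, put
\[I_F(\phi)=\sum_{e\in\partial F}\pm\,u(e^-)\big(\phi(e^-)-\phi(e^+)\big),\]
with the sign $+$ when $F$ lies on the left of $e$. The signed increments of $\phi$ around $F$ add up to zero, so
\begin{equation}\label{eq:IF}
|I_F(\phi)|\le C\,\osc_Fu\ \osc_F\phi .
\end{equation}
For finitely supported $\phi$ we have $\sum_FI_F(\phi)=0$. If moreover $\phi$ is supported in $\Lambda$ and $\phi(o)=1$, then
\begin{equation}\label{eq:one}
1=\sum_z\phi(z)\Delta u(z)=\sum_eu(e^-)\big(\phi(e^-)-\phi(e^+)\big)=\sum_FH(F)\,I_F(\phi).
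\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\mathcal A_k$ be the set of faces meeting $\{2^k\le|z|\le2^{k+1}\}$, and put
\[\Omega_k=1+4^{-k}\sum_{F\in\mathcal A_k}H(F)^2 .\]
Take $\phi$ equal to $1$ for $|z|\le2^k$, equal to $0$ for $|z|\ge2^{k+1}$, and linear in $|z|$ in between. Suppose $2^k\ge|o|$ and $\Lambda$ contains the support of $\phi$. Then \eqref{eq:IF}, \eqref{eq:one} and the Cauchy--Schwarz inequality give
\[1\le C\,\Omega_k\sum_{F\in\mathcal A_k}(\osc_Fu)^2 .\]
Each face belongs to boundedly many $\mathcal A_k$, and $\cE(u)=2u(o)$. Summing over $k$ and letting $\Lambda$ grow, we see that $G(o,o)=\infty$ as soon as $\sum_k1/\Omega_k=\infty$.

On a multigrid, $H(F)$ is, up to a bounded term, a signed sum of the directions of the lines separating $F$ from the fixed face. Its mean is bounded, by summation by parts. For $F\in\mathcal A_k$ its variance is at most $CV(C2^k)\le CV(2^k)$. Given $\eta>0$, the event $E_k=\{\Omega_k\le CV(2^k)/\eta\}$ therefore has probability at least $1-\eta$.

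By hypothesis, the series with terms $x_k=1/V(2^k)$ diverges. By Markov's inequality, for each $m$ we have
\[\sum_{k\le m}x_k\id_{E_k}\ge\tfrac12\sum_{k\le m}x_k\]
with probability at least $1-2\eta$. This therefore holds for infinitely many $m$ with probability at least $1-2\eta$, and then $\sum_k1/\Omega_k=\infty$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:two}]
Direct two of the families so that each contributes to $H$ the number of its lines separating the face from the fixed face. The walk then revolves around that face. By the law of large numbers, the random family contributes $o(|z|)$. So, almost surely, $H$ is comparable to the distance from the origin outside a bounded set. We show that this alone implies recurrence.

Let $h(z)$ be the value of $H$ on some face incident to $z$. Let $\Phi$ equal $1$ on $(-\infty,2^k]$ and $0$ on $[2^{k+1},\infty)$, and be linear in between. Put $\Psi(s)=-\int_s^\infty t\,\Phi'(t)\,dt$, $\phi=\Phi(h)$ and $\psi=\Psi(h)$. Both $\phi$ and $\psi$ are finitely supported. For large $k$ and large $\Lambda$, \eqref{eq:one} and $\sum_FI_F(\psi)=0$ give
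\[1=\sum_FI_F\big(H(F)\phi-\psi\big).\]
The derivative of $H(F)\Phi(s)-\Psi(s)$ is $(H(F)-s)\Phi'(s)$. So the oscillation of $H(F)\phi-\psi$ on $F$ is at most $C2^{-k}$, and it vanishes unless $H(F)$ is of order $2^k$. There are at most $C4^k$ such faces. By \eqref{eq:IF} and the Cauchy--Schwarz inequality, they contribute at least a positive constant to $\sum_F(\osc_Fu)^2$. Summing over $k$ gives $G(o,o)=\infty$.
\end{proof}

The same argument applies to the revolving square lattice mentioned in the introduction.

\section{Conclusion, open problems, and further developments}

The transition found in \cite{CP14} occurs at the same exponent on every multigrid, and no choice of directions for one further family undoes transience. The proofs also apply, word for word, to the honeycomb lattice drawn as a brick wall with randomly directed rows, the model of \cite{BC}. Its cuts read the same words as those of $\Z^2$.

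Three questions remain.
\begin{enumerate}
\item Theorem~\ref{thm:main} leaves a polylogarithmic window. It gives recurrence for $p(n)=(\log\log n)/n$ and transience for $p(n)=(\log n)^\gamma/n$, with a large and inexplicit $\gamma$. Does the exact threshold depend on the number of random families?
\item Theorem~\ref{thm:det} is only a sufficient condition, and we have no classification of deterministic directions. In particular, a word with an exact mirror symmetry of its partial sums can fail to be rigid however irregular it is. Does irregularity of the partial sums at all scales still force transience for every vertical completion?
\item Our decay exponent for the Green function is not sharp. Which vertical directions make the decay slowest, and what is the exponent then? When the fluctuations of both families are large, this appears to be a question about the level lines of a sum of two random walks, which were studied by Pete \cite{Pete}.
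\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Bosi} G.~Bosi. PhD thesis, Universit\`a di Bologna, 2019. Theorem 9, as quoted in \cite{BP}.
\bibitem{BC} G.~Bosi and M.~Campanino. Random walk on a randomly oriented honeycomb lattice. arXiv:1711.06524.
\bibitem{BHP} G.~Bosi, Y.~Hu and Y.~Peres. Recurrence and windings of two revolving random walks. \emph{Electron. J. Probab.} 27, 2022.
\bibitem{BP} A.~Bou-Rabee and Y.~Peres. The randomly oriented Manhattan lattice in 2D is transient. arXiv:2609.07621, 2026.
\bibitem{Bre} J.~Br\'emont. Random walk in a stratified medium. arXiv:1606.00716.
\bibitem{dB} N.~G.~de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane, I, II. \emph{Indag. Math.} 43:39--66, 1981.
\bibitem{CP03} M.~Campanino and D.~Petritis. Random walks on randomly oriented lattices. \emph{Markov Process. Related Fields} 9:391--412, 2003.
\bibitem{CP14} M.~Campanino and D.~Petritis. Type transition of simple random walks on randomly directed regular lattices. \emph{J. Appl. Probab.} 51:1065--1080, 2014.
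\bibitem{Cha} L.~Chayes. On the absence of directed fractal percolation. \emph{J. Phys. A} 28:L295--L301, 1995.
\bibitem{Dur} R.~Durrett. \emph{Probability: Theory and Examples}. Cambridge University Press, fifth edition, 2019.
\bibitem{GaL} A.~Gaudilli\`ere and C.~Landim. A Dirichlet principle for non reversible Markov chains and some recurrence theorems. \emph{Probab. Theory Related Fields} 158:55--89, 2014.
\bibitem{GL07} N.~Guillotin-Plantard and A.~Le~Ny. Transient random walks on 2D-oriented lattices. \emph{Teor. Veroyatn. Primen.} 52:815--826, 2007.
\bibitem{LTV} S.~Ledger, B.~T\'oth and B.~Valk\'o. Random walk on the randomly-oriented Manhattan lattice. \emph{Electron. Commun. Probab.} 23, 2018.
\bibitem{Pene} F.~P\`ene. Transient random walk in $\Z^2$ with stationary orientations. \emph{ESAIM Probab. Stat.} 13:417--436, 2009.
\bibitem{Pete} G.~Pete. Corner percolation on $\Z^2$ and the square root of 17. \emph{Ann. Probab.} 36:1711--1747, 2008.
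\bibitem{Red} S.~Redner. Superdiffusive transport due to random velocity fields. \emph{Phys. D} 38:287--290, 1989.
\end{thebibliography}
\end{document}
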